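\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\PSH}{PSH}
\newcommand{\PP}{\mathbb P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\ve}{\varepsilon}

\title[Lower bounds for Harder--Narasimhan slopes]{Lower bounds for Harder--Narasimhan slopes on compact K\"ahler manifolds with nef anticanonical or canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler $n$-fold such that $L=-K_X$ (resp.\ $L=K_X$) is nef, and let $\omega$ be a K\"ahler class.
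We show that the $k$-th Harder--Narasimhan slope of the tangent (resp.\ cotangent) bundle is at least
$c_n(L^k\omega^{n-k})(\omega^n)/(L^{k-1}\omega^{n-k+1})$, where $c_n>0$ depends only on $n$.
When $K_X$ is nef, we find the optimal constant for quotient sheaves of every rank.
When $-K_X$ is nef, we also bound from below the numerical dimension of the determinant of a quotient of $T_X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ such that $-K_X$ (resp.\ $K_X$) is nef.
A basic problem is to understand how this positivity is distributed among the tangent directions.
To treat the two cases together, we set
$$(L,V)=(-K_X,T_X)\qquad(\text{resp. } (L,V)=(K_X,\Omega^1_X)),$$
and we write $\nd(L)$ for the numerical dimension of $L$. A K\"ahler class gives rise to two sequences of numbers.

\begin{defn}
Let $\omega$ be a K\"ahler class. The slope of a torsion-free sheaf $\mathcal F$ is
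$\mu(\mathcal F)=c_1(\mathcal F)\cdot\omega^{n-1}/\rank\mathcal F$.
We denote by $\mu_1\geq\dots\geq\mu_n$ the slopes of the graded pieces of the Harder--Narasimhan filtration of $V$,
each repeated according to its rank. We put
$$\lambda_k=\frac{(L^k\cdot\omega^{n-k})\,(\omega^n)}{L^{k-1}\cdot\omega^{n-k+1}}\quad\text{for }1\leq k\leq\nd(L),
\qquad \lambda_k=0\quad\text{for }k>\nd(L).$$
\end{defn}

The Khovanskii--Teissier inequalities say that $\lambda_1\geq\dots\geq\lambda_n\geq0$.
Our starting point is the following theorem of Cao \cite[Thm 1.2]{Cao}, which is due to Enoki \cite{Eno} when $K_X$ is nef.

\begin{thm}\label{cao}
For every K\"ahler class $\omega$ and every $k$, we have $\mu_k\geq0$.
\end{thm}

This has since been extended to singular spaces \cite{Gue} and to movable polarizations.
For $T_X$, the projective case is due to Ou \cite{Ou}, who thereby proved a conjecture of Peternell;
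see \cite{MWWZ,IJZ} for K\"ahler spaces and Fujiki's class.
For $\Omega^1_X$, see Campana--P\u aun \cite{CP19} and Cao--P\u aun \cite{CP25}.
These theorems concern the sign of the slopes. Their size has been studied for polarizations built from $L$ itself,
in connection with semistability \cite{Eno,Gue} and with inequalities of Kawamata--Miyaoka type (see \cite{Liu} and its references).
Here we bound the size of every slope for every K\"ahler class.

\begin{thm}\label{main}
For each $n$ there is a constant $c_n>0$ with the following property.
If $X$ is a compact K\"ahler manifold of dimension $n$ with nef anticanonical bundle (resp.\ nef canonical bundle)
and $\omega$ is a K\"ahler class, then
$$\mu_k\geq c_n\lambda_k\qquad\text{for all }k=1,\dots,n.$$
More precisely, $\mu(\sQ)\geq c_n\lambda_k$ for every torsion-free quotient $\sQ$ of $V$ of rank $n-k+1$.
\end{thm}

\begin{remark}
The order of magnitude is optimal for every $k$. Take a product of a torus and of projective lines
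(resp.\ curves of genus at least $2$), with a product of constant curvature metrics of arbitrary sizes.
The curvature of $L$ has constant eigenvalues $b_1\geq\dots\geq b_n\geq 0$, and $\mu_k=b_k\omega^n/n$.
Since $L^k\omega^{n-k}/\omega^n$ lies between $b_1\cdots b_k/\binom nk$ and $b_1\cdots b_k$, we get $\mu_k\leq2^n\lambda_k$.
\end{remark}

For nef canonical bundles we can also determine the best constant.

\begin{thm}\label{sharp}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with $K_X$ nef, and let $\omega$ be a K\"ahler class.
Every torsion-free quotient $\sQ$ of $\Omega_X^1$ of rank $n-k+1$ satisfies
$$c_1(\sQ)\cdot\omega^{n-1}\geq\frac{\lambda_k}{k^2}.$$
The constant $1/k^2$ is optimal for all $1\leq k\leq n$.
\end{thm}

\begin{remark}
The analogue of Theorem \ref{sharp} for $-K_X$ is false.
Let $X$ be the Fano threefold $\PP(\sO\oplus\sO(1,1))$ over $\PP^1\times\PP^1$, and let $F$ be a fibre of one of the two maps to $\PP^1$.
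Then $L^3=52$, $L^2F=8$, and $T_X$ has the quotient $\sO(2F)$.
For $\omega=F+\epsilon L$ and $\epsilon\to0$, the ratio $2F\omega^2/\lambda_3$ tends to $4/39<1/9$.
We do not know the best constant in the anticanonical case, and the one we obtain is not explicit.
No constant works for all klt varieties: on $\PP(1,1,m)$ we have $L=\sO(m+2)$,
while the tangent sheaf has a rank one quotient with reflexive hull $\sO(2)$.
\end{remark}

The same method gives a statement which involves no polarization.
It strengthens, for manifolds, the pseudoeffectivity of $c_1(\sQ)$ known from \cite{Ou,MWWZ,IJZ}.

\begin{prop}\label{volume}
There is a constant $c>0$, depending only on $n$, with the following property.
Assume that $-K_X$ is nef, and let $\sQ$ be a torsion-free quotient of $T_X$ of rank $q=n-s\geq1$.
Then for every K\"ahler class $\beta$ and every $y\geq0$,
\begin{equation}\label{eqvol}
\vol\big(-K_X+(1+y)\beta+yc^{-1}c_1(\sQ)\big)\geq(1+y)^q(-K_X+\beta)^n .
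\end{equation}
In particular $c_1(\sQ)$ is pseudoeffective. Its numerical dimension is at least $d=\nd(-K_X)-s$, in the sense that
$\liminf_{t\to0^+}t^{d-n}\vol(c_1(\sQ)+t\omega)>0$.
\end{prop}

As in \cite{Eno,Cao}, we prescribe the volume form of a metric in the class $\omega$ and apply the Bochner formula.
To get a positive bound we need a volume form whose Ricci curvature is large in $k$ directions.
When $-K_X$ is nef, the natural twisted K\"ahler--Einstein equation has the unfavourable sign.
We solve it approximately by letting the twist depend on the unknown.
The a priori estimate comes from the ACC theorems of Birkar--Zhang \cite{BZ}, combined with the
plurisubharmonic variation of K\"ahler--Einstein metrics \cite{Sch,Pau}.

Some of the results that we quote are recent preprints, and each is stated before it is used.
Among these, Theorem \ref{main} uses only \cite{HX}, which is not needed if $K_X$ is nef or if $\omega$ is an ample class.
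Proposition \ref{volume} also uses \cite{Tos,Tru}, and Theorem \ref{sharp} uses \cite{CP25,PSWZ,Tos,Tru}.

\section{Preparatory lemmas}

We put $dd^c=\frac{i}{2\pi}\partial\overline\partial$, and $\Ric(\nu)=-dd^c\log\nu\in c_1(X)$ for a smooth volume form $\nu$.
A \emph{modification} $\pi:Y\to X$ is a bimeromorphic morphism from a compact K\"ahler manifold; we often omit $\pi^*$.
For a K\"ahler form $\eta$, we write $\Delta_\eta=\tr_\eta dd^c$.
We denote by $\Lambda_p(\theta)$ the sum of the $p$ smallest eigenvalues of a real $(1,1)$-form $\theta$ with respect to the metric in use.
The function $\Lambda_p$ is increasing and superadditive, and $\Lambda_p(-\theta)\geq-\tr\theta$ if $\theta\geq0$.
For a K\"ahler class $M$ and a class $\alpha$, we set $\tr_M\alpha=n\,\alpha\cdot M^{n-1}/M^n$.

We shall use the following known results.
\smallskip

\noindent{\bf (A)} \emph{Monge--Amp\`ere equations} (Aubin, Yau, Ko\l odziej; see \cite{GZ,GLZ}).
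Let $\theta$ be a K\"ahler form and let $F\geq0$ be a nonzero function in $L^p$, $p>1$.
The equation $(\theta+dd^c\psi)^n=e^\psi F\,dV$ has a unique continuous $\theta$-psh solution, which dominates every bounded subsolution.
If the masses agree, $(\theta+dd^c\psi)^n=F\,dV$ has a unique continuous $\theta$-psh solution of mean zero.
Both solutions depend continuously on $F\in L^p$ for the uniform norm, and they are smooth if $F$ is smooth and positive.
\smallskip

\noindent{\bf (B)} \emph{Regularization} \cite{Dem92}.
Let $\phi\in\PSH(\theta)$ and let $\omega$ be a K\"ahler form. For $m\gg0$ there is $\phi_m\geq\phi$ in $\PSH(\theta+\omega)$
which is locally $\frac1m\log\sum|g_i|^2+O(1)$, the $g_i$ being finitely many holomorphic functions with $|g_i|^2e^{-m\phi}$ integrable.
Thus $e^{\phi_m-\phi}\in L^m$. On a log resolution, $\theta+\omega+dd^c\phi_m$ is the sum of an effective $\mathbb R$-divisor
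and of a positive current with bounded potentials, whose class is nef.
\smallskip

\noindent{\bf (C)} \emph{Mori fibre spaces} \cite[Thms 1.1 and 1.5]{HX}.
Let $Y$ be a compact K\"ahler manifold, $B$ a simple normal crossing divisor with coefficients in $[0,1)$, and $\Theta$ a K\"ahler class.
If $K_Y+B+\Theta$ is not pseudoeffective, some minimal model program $Y\dashrightarrow Y'$ for this generalized klt pair
ends with a strongly $\mathbb Q$-factorial Mori fibre space $Y'\to Z$.
For $Y$ projective and $\Theta$ an $\mathbb R$-divisor class, this is \cite[Lemma 4.4]{BZ}.
\smallskip

\noindent{\bf (D)} \emph{Special Fujita approximations} (\cite[Thm B]{Tru}, together with the orthogonality theorem of \cite{Tos}).
For a big class $\alpha$ on $X$, there are modifications $\pi_j:Y_j\to X$ and decompositions $\pi_j^*\alpha=M_j+N_j$,
with $M_j$ K\"ahler and $N_j$ an effective $\mathbb R$-divisor, such that
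$$M_j^n\to\vol(\alpha),\qquad N_j\cdot M_j^{n-1}\to0,\qquad K_{Y_j/X}\cdot M_j^{n-1}\to0 .$$

The first two lemmas are standard.

\begin{lemma}\label{bochner}
Let $(Y,\eta)$ be a compact K\"ahler manifold, $G$ a hermitian line bundle with Chern form $\Theta_G$,
and $u\neq0$ a holomorphic section of $\Omega^p_Y\otimes G$. Then
$$\Delta_\eta\log|u|^2\geq\Lambda_p(\Ric\eta)-\tr_\eta\Theta_G$$
in the sense of distributions. Hence the mean value of $\Lambda_p(\Ric\eta)$ is at most $\tr_{[\eta]}c_1(G)$.
\end{lemma}

\begin{proof}
Take the trace of the inequality $dd^c\log|u|^2\geq-\langle\Theta u,u\rangle/|u|^2$, where $\Theta$ is the curvature of $\Omega^p_Y\otimes G$.
Since $\eta$ is K\"ahler, the eigenvalues of the mean curvature of $\Omega^p_Y$ are the numbers $-(r_{i_1}+\dots+r_{i_p})$, $i_1<\dots<i_p$,
where the $r_i$ are the eigenvalues of $\Ric\eta$.
\end{proof}

Let $D=\sum d_iD_i$ be an effective $\mathbb R$-divisor on a compact K\"ahler manifold $(Y,\omega_Y)$.
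Let $s_i$ be the canonical section of $\sO(D_i)$, and fix metrics with $|s_i|\leq1$ and Chern forms $\Theta_i$. We set
$$\ell_{D,\ve}=\sum d_i\log(1+\ve|s_i|^{-2}),\qquad
\rho_{D,\ve}=[D]+dd^c\ell_{D,\ve}=\sum d_i\big(\Theta_i+dd^c\log(|s_i|^2+\ve)\big).$$

\begin{lemma}\label{smoothing}
There are smooth semipositive forms $\rho^+_{D,\ve}$, with $\rho_{D,\ve}\leq\rho^+_{D,\ve}\leq\rho_{D,\ve}+C\omega_Y$,
which tend to $0$ locally uniformly outside $D$ as $\ve\to0$. Moreover
$\int_Y\rho^+_{D,\ve}\wedge\eta^{n-1}\to D\cdot M^{n-1}$, uniformly for $\eta$ in any family of K\"ahler forms
in a fixed class $M$ with uniformly bounded potentials.
\end{lemma}

\begin{proof}
Put $\chi_i=\ve/(|s_i|^2+\ve)$. We have $\Theta_i+dd^c\log(|s_i|^2+\ve)\geq\chi_i\Theta_i$,
so we can take $\rho^+_{D,\ve}=\rho_{D,\ve}+C'\sum\chi_i\,\omega_Y$.
The Chern--Levine--Nirenberg inequality bounds $\int_Y(-\log|s_i|^2)\,\omega_Y\wedge\eta^{n-1}$ uniformly.
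Hence $\int_Y\chi_i\,\omega_Y\wedge\eta^{n-1}\to0$ uniformly.
\end{proof}

Let $\pi:Y\to X$ be a modification, $R=K_{Y/X}$, and $\nu$ a smooth volume form of mass one on $X$.
We denote by $\nu_\ve$ the multiple of $e^{\ell_{R,\ve}}\pi^*\nu$ of mass one.
It is a smooth volume form on $Y$, it converges uniformly to $\pi^*\nu$, and
\begin{equation}\label{riceps}
\Ric(\nu_\ve)=\pi^*\Ric(\nu)-\rho_{R,\ve}.
\end{equation}
By (A), the K\"ahler forms in a fixed class $M$ with volume forms $M^n\nu_\ve$, $0<\ve\leq 1$, have uniformly bounded potentials.
So Lemma \ref{smoothing} applies to them.

The next lemma is the source of the dimensional constant.
Its proof follows the familiar way of controlling pseudoeffective thresholds by ACC.

\begin{lemma}\label{acc}
There is $\gamma=\gamma_n\in(0,1)$ with the following property.
Let $Y$ be a compact K\"ahler manifold of dimension $n$, $L$ a nef line bundle with $K_Y+L$ pseudoeffective, and $\Theta$ a nef class.
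Let $E$ be a reduced divisor, and let $B$ be a divisor with coefficients in $[0,1)$ having no common component with $E$.
Assume that $E+B$ has simple normal crossing support, and put
$$\zeta=K_Y+(1-\gamma)(E+L)+B+\Theta .$$
If $\zeta+tE$ is pseudoeffective for some $t>0$, then $\zeta$ is pseudoeffective.
\end{lemma}

\begin{proof}
We first choose $\gamma$. Consider a projective klt variety $G$ of dimension at most $n$, a nonzero reduced $\mathbb Q$-Cartier divisor $E_G$,
and a $\mathbb Q$-Cartier divisor $L_G$ which is the image of a nef Cartier divisor on a resolution.
By \cite[Thm 1.5]{BZ}, the generalized log canonical thresholds of $E_G+L_G$ satisfy the ascending chain condition.
So, for $\gamma$ small, a threshold which is at least $1-\gamma$ is at least $1$.
By \cite[Thm 1.6]{BZ}, there is no strictly increasing sequence of positive numbers $x$ for which some pair $(G,xE_G+xL_G)$
is generalized log canonical with $K_G+x(E_G+L_G)\equiv0$. Decreasing $\gamma$, we obtain:
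\begin{itemize}
\item[$(*)$] if $(G,(1-\gamma)(E_G+L_G))$ is generalized klt, then $K_G+x(E_G+L_G)\not\equiv0$ for all $x\in(1-\gamma,1)$.
\end{itemize}

Suppose that $\zeta$ is not pseudoeffective. After adding a small K\"ahler class, we may assume that $\Theta$ is K\"ahler.
Let $Y\dashrightarrow Y'\to Z$ be given by (C), and let $\Gamma$ be a general complete intersection curve in a general fibre $G$.
The map $Y'\dashrightarrow Y$ is an isomorphism near $\Gamma$, so we can regard $\Gamma$ as a member of a covering family of curves on $Y$.
Pseudoeffective classes have nonnegative degree on $\Gamma$, and $\zeta\cdot\Gamma<0$. Therefore $E\cdot\Gamma>0$, and
$$\big(K_Y+(1-\gamma)(E+L)\big)\cdot\Gamma<0<(K_Y+E+L)\cdot\Gamma .$$
As $Y'\to Z$ has relative Picard number one, $K_G+x(E_G+L_G)\equiv0$ for some $x\in(1-\gamma,1)$,
where $E_G\neq0$ and $L_G$ are induced by $E$ and $L$.
The pair on $Y'$ is generalized klt. By the negativity lemma it remains so when $B$ and $\Theta$ are removed,
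and the same then holds for its restriction to $G$. This contradicts $(*)$.
\end{proof}

From now on we put
$$c=\gamma_n/2\quad\text{if }L=-K_X,\qquad c=1\quad\text{if }L=K_X.$$

\begin{lemma}\label{integrable}
Assume that $L=-K_X$ is nef. Let $\beta$ be a K\"ahler class, let $\delta>0$, and let $a\in c(L+\beta)$ and $\xi'\in(c+\delta)\beta$ be smooth forms.
For every $\phi\in\PSH(a)$ there is $\psi\in\PSH(\xi')$ such that $e^{\psi-\phi}\in L^{3/2}(X)$.
\end{lemma}

\begin{proof}
By (B), there is a positive current $T$ with analytic singularities in the class $c(L+\beta)+\delta\beta$
whose potential $\phi'$ satisfies $e^{\phi'-\phi}\in L^6$.
By H\"older's inequality, it is enough to find $\psi$ with $e^{\psi-\phi'}\in L^2$.

The class of $2T$ is $\gamma L+2[\xi']$. Let $\pi:Y\to X$ be a log resolution and write $2\pi^*T=[D]+\Theta$,
where $\Theta\geq0$ has bounded potentials.
Let $E$ be the reduced divisor made of the exceptional divisors and of the components of $D$ of coefficient at least $1$.
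Write $D=D_E+B$, where $D_E$ is the part of $D$ supported on $E$.
The class $K_Y+L$ is that of the effective divisor $R=K_{Y/X}$, and
$$\zeta:=K_Y+(1-\gamma)(E+L)+B+[\Theta]=R+(1-\gamma)E-D_E+2[\xi'] .$$
Thus $\zeta+tE$ is pseudoeffective for $t\gg0$. By Lemma \ref{acc}, $\zeta$ contains a positive current $T'$.

The current $T'+[D_E-R-(1-\gamma)E]$ lies in $2\pi^*[\xi']$ and is positive outside the exceptional locus.
Since quasi-psh functions extend across analytic sets of codimension two, it equals $2\pi^*(\xi'+dd^c\psi)$ for some $\psi\in\PSH(\xi')$.
Consequently
$$\pi^*\big(e^{2(\psi-\phi')}dV_X\big)\leq C\,|s_E|^{-2(1-\gamma)}|s_B|^{-2}\,dV_Y,$$
where $|s_B|=\prod|s_i|^{b_i}$ for $B=\sum b_iB_i$. The right-hand side is integrable.
\end{proof}

\section{Main theorem}

We begin by constructing a volume form with large Ricci curvature when $-K_X$ is nef.

\begin{prop}\label{volumeform}
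Assume that $L=-K_X$ is nef. Let $\beta$ be a K\"ahler class, $P=L+\beta$, and $0<\delta<1/2$.
There are a smooth volume form $\nu$ of mass one and K\"ahler forms $\eta\in P$ and $\chi\in(c+2\delta)\beta$ such that

{\em (i)} $\Ric(\nu)\geq(1-\delta)c\,\eta-\chi$;

{\em (ii)} $\eta^n\geq(1-2\delta)P^n\,\nu$ on a set of $\nu$-measure at least $1-\delta$.
\end{prop}

\begin{proof}
Choose K\"ahler forms
$$a\in cP,\qquad b\in(1-c)L+2\delta\beta,\qquad\xi'\in(c+\delta)\beta,\qquad\xi''\in\delta\beta,$$
and put $\xi=\xi'+\xi''$. As $a+b-\xi\in c_1(X)$, there is a volume form $dV$ of mass one with $\Ric(dV)=a+b-\xi$.
For a bounded function $\phi$, let $\Psi(\phi)$ be the solution $\psi$ of
\begin{equation}\label{ke}
(\xi+dd^c\psi)^n=e^{\psi-\phi}dV .
\end{equation}
The set $\sK=\{\phi\in\PSH(a):\int\phi\,dV=0\}$ is convex and compact in $L^1$.
By compactness and the uniform Skoda inequality \cite{GZ}, there are $\kappa,C>0$ such that
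$\sup\phi\leq C$ and $\int e^{-\kappa\phi}dV\leq C$ for all $\phi\in\sK$. For $\phi\in\sK$ and $t\geq0$, set
$$\phi_t=\log(e^\phi+e^{-t}),\qquad g(\phi,t)=\int_X\Psi(\phi_t)\,dV .$$
For fixed $t$, the map $\phi\mapsto e^{-\phi_t}$ is continuous from $\sK$ to $L^2$.
By (A), $\phi\mapsto\Psi(\phi_t)$ is continuous from $\sK$ to $C^0(X)$.

Lemma \ref{integrable} gives no bound which is uniform in $\phi$. We obtain one from convexity in $t$,
a device reminiscent of Berndtsson's proof of the openness conjecture \cite{Ber}.
\smallskip

{\em Step 1: $g(\phi,t)$ is convex in $t$.}
Smooth functions are dense in $\sK$, so we may assume that $\phi$ is smooth. Write $t=\operatorname{Re}\tau$.
On $X\times\mathbb C$ the form $\tilde a=a+dd^c\phi_t$ is semipositive.
We claim that $\tilde\xi=\xi+dd^c\Psi(\phi_t)$ is semipositive too; this is the argument of \cite{Sch,Pau}.
Let $v$ be the lift of $\partial/\partial\tau$ which is $\tilde\xi$-orthogonal to the fibres, and let $h=\tilde\xi(v,\bar v)$.
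By \eqref{ke}, the metric induced by $\tilde\xi$ on the relative canonical bundle has curvature $\tilde\xi-\tilde a-b$.
On each fibre, Schumacher's identity reads
$$\Delta_{\tilde\xi}\,h=(\tilde\xi-\tilde a-b)(v,\bar v)-|\overline\partial v|^2\leq h .$$
The minimum principle gives $h\geq0$, which proves the claim.
Thus $\Psi(\phi_t)(x)$ is subharmonic in $\tau$ for each $x\in X$, hence convex in $t$.
\smallskip

{\em Step 2: for each $\phi\in\sK$, the function $g(\phi,\cdot)$ is bounded below.}
Take $\psi\in\PSH(\xi')$ as in Lemma \ref{integrable}.
By (A), there is a bounded $\xi''$-psh function $w$ with $(\xi''+dd^cw)^n=e^w(1+e^{\psi-\phi})dV$.
The function $w_t=w+\max(\psi,-t)$ is bounded and $\xi$-psh. Since $\phi_t\geq\max(\phi,-t)$,
$$(\xi+dd^cw_t)^n\geq e^w(1+e^{\psi-\phi})dV\geq e^{w_t-\phi_t}dV .$$
Hence $\Psi(\phi_t)\geq w_t\geq w+\psi$ for all $t$.
\smallskip

{\em Step 3: for every $\epsilon>0$ there is $C_\epsilon$ such that}
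\begin{equation}\label{sublinear}
g(\phi,t)\geq-\epsilon t-C_\epsilon\qquad\text{for all }\phi\in\sK,\ t\in\mathbb N .
\end{equation}
Indeed, the open sets $\{\phi\in\sK: g(\phi,t+1)-g(\phi,t)>-\epsilon\}$ increase with $t\in\mathbb N$ by Step 1,
and they cover $\sK$ by Step 2. So they are equal to $\sK$ from some $t_0$ on.
The functions $g(\cdot,t)$, $t\leq t_0$, are bounded on $\sK$, and \eqref{sublinear} follows.
\smallskip

{\em Step 4: a fixed point.}
For $t\in\mathbb N$ and $\phi\in\sK$, define
$$f_\phi=Z^{-1}e^{(1-\delta)(\Psi(\phi_t)-\phi_t)},$$
where $Z$ is chosen so that $\int f_\phi\,dV=1$. Take $\epsilon=\kappa\delta/4$.
Jensen's inequality and \eqref{sublinear} give $Z^{-1}\leq C'e^{\epsilon t}$.
By \eqref{ke}, $\int e^{\Psi(\phi_t)-\phi_t}dV=\int\xi^n$. H\"older's inequality therefore yields
$$\int_{\{\phi<-t/2\}}f_\phi\,dV\leq Z^{-1}\Big(\int_X\xi^n\Big)^{1-\delta}\big(Ce^{-\kappa t/2}\big)^\delta\leq C''e^{-\kappa\delta t/4},$$
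with $C''$ independent of $\phi$ and $t$.
We fix $t$ so large that the right-hand side is at most $\delta$ and $(1+e^{-t/2})^{-n}\geq1-\delta$.

Let $\Phi(\phi)\in\sK$ solve $(a+dd^c\Phi(\phi))^n=c^nP^nf_\phi\,dV$.
The map $\phi\mapsto f_\phi$ is continuous from $\sK$ to $L^2$, so $\Phi:\sK\to\sK$ is continuous by (A).
By Schauder's theorem it has a fixed point $\phi^*$. This function is continuous, so $f_{\phi^*}$ is continuous and positive.

Approximate $f_{\phi^*}$ uniformly by smooth positive probability densities $f^j$, and let $\phi^j\in\sK$ be the corresponding smooth solutions.
By (A), $\phi^j\to\phi^*$ uniformly, and then $f_{\phi^j}\to f_{\phi^*}$ uniformly. Thus $\phi=\phi^j$, for $j$ large, is smooth and satisfies
\begin{equation}\label{almostfixed}
(a+dd^c\phi)^n\geq(1-\delta)c^nP^nf_\phi\,dV .
\end{equation}

{\em Step 5: conclusion.} Put
$$\nu=f_\phi\,dV,\qquad\eta=c^{-1}(a+dd^c\phi_t),\qquad\chi=\xi+(1-\delta)dd^c\Psi(\phi_t).$$
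The form $\chi$ is K\"ahler, and $\Ric(\nu)=\delta a+b+(1-\delta)c\,\eta-\chi$, which gives (i).
With $\vartheta=e^\phi/(e^\phi+e^{-t})$ we have $c\,\eta\geq\vartheta(a+dd^c\phi)+(1-\vartheta)a$, so $\eta$ is K\"ahler.
The set $\{\phi\geq-t/2\}$ has $\nu$-measure at least $1-\delta$, and $\vartheta^n\geq1-\delta$ on it.
So (ii) follows from \eqref{almostfixed}.
\end{proof}

We now treat both signs. Let $\sQ$ be a torsion-free quotient of $V$ of rank $q\geq1$, and put
$$Q=c_1(\sQ),\qquad s=n-q,\qquad k=s+1 .$$
Theorem \ref{main} needs only the case $Y=X$ of the next statement.

\begin{prop}\label{eigen}
Let $\beta$ be a K\"ahler class on $X$ and $P=L+\beta$. Let $\pi:Y\to X$ be a modification, $R=K_{Y/X}$, and $M$ a K\"ahler class on $Y$.
For every $\delta>0$ there are K\"ahler forms $\omega'\in M$ and $\eta\in P$ with the following properties.
If $e_1\geq\dots\geq e_n\geq0$ are the eigenvalues of $\pi^*\eta$ with respect to $\omega'$, and $\nu'=\omega'^n/M^n$, then

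{\em (i)} $\displaystyle\int_Y(e_{s+1}+\dots+e_n)\,d\nu'\leq\tr_M\big(\beta+c^{-1}(Q+R)\big)+\delta$;

{\em (ii)} $e_1\cdots e_n\geq(1-\delta)P^n/M^n$ on a set $G$ with $\nu'(G)\geq1-\delta$.
\end{prop}

\begin{proof}
In each case we choose $\nu$ and $\eta$ on $X$, and we let $\omega'\in M$ solve $\omega'^n=M^n\nu_\ve$. Thus $\nu'=\nu_\ve$.
\smallskip

{\em Case 1: $L=-K_X$.}
Take $\nu,\eta,\chi$ from Proposition \ref{volumeform}, with a parameter $\delta'\ll\delta$. By \eqref{riceps},
$$\Ric(\omega')\geq(1-\delta')c\,\eta-\chi-\rho^+_{R,\ve}.$$
The surjection $T_X\to\sQ$ defines a nonzero section of $\Omega^q_X\otimes\det\sQ$, which we pull back to $Y$.
Lemmas \ref{bochner} and \ref{smoothing} give, as $\ve\to0$,
$$\tr_MQ\geq(1-\delta')c\int_Y\Lambda_q(\eta)\,d\nu'-(c+2\delta')\tr_M\beta-\tr_MR-o(1).$$
This is (i), if $\delta'$ and then $\ve$ are small enough.
\smallskip

{\em Case 2: $L=K_X$.}
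Fix a K\"ahler form $\chi\in\beta$. By (A) there is a K\"ahler form $\eta\in P$ with $\Ric(\eta)=\chi-\eta$. Put $\nu=\eta^n/P^n$.
Then $\Ric(\omega')\geq-\eta-\rho^+_{R,\ve}$.
The kernel $\sS$ of $\Omega^1_X\to\sQ$ defines a nonzero section of $\Omega^s_X\otimes(\det\sS)^{-1}$.
Since $\Lambda_s(-\eta)=\Lambda_q(\eta)-\tr_{\omega'}\eta$, the same lemmas give
$$\tr_M(Q-K_X)\geq\int_Y\Lambda_q(\eta)\,d\nu'-\tr_M(K_X+\beta)-\tr_MR-o(1),$$
which is (i).
\smallskip

In both cases $e_1\cdots e_n=\pi^*\eta^n/(M^n\nu_\ve)$. Since $\nu_\ve\to\pi^*\nu$ uniformly, (ii) holds for $\ve$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{eigen} with $Y=X$, $M=\omega$ and $\beta=t\omega$.
Let $\sigma_s\geq e_1\cdots e_s$ be the $s$-th elementary symmetric function of the $e_i$.
We have $\int\sigma_s\,d\nu'=\binom nsP^s\omega^q/\omega^n$. On $G$, the arithmetic-geometric mean inequality gives
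$$e_{s+1}+\dots+e_n\geq q\big((1-\delta)P^n/\omega^n\big)^{1/q}\,\sigma_s^{-1/q}.$$
By Jensen's inequality, $\int_G\sigma_s^{-1/q}d\nu'\geq\nu'(G)^{1+1/q}(\int_X\sigma_s\,d\nu')^{-1/q}$. Letting $\delta\to0$, we get
\begin{equation}\label{basic}
nt+c^{-1}\tr_\omega Q\ \geq\ q\left(\frac{(L+t\omega)^n}{\binom ns(L+t\omega)^s\cdot\omega^q}\right)^{1/q}\qquad\text{for all }t>0 .
\end{equation}
Letting $t\to0$ gives $\mu(\sQ)\geq0$, which settles the case $\lambda_k=0$.

Assume that $\lambda_k>0$. Put $d_j=L^j\omega^{n-j}$ and $r=d_k/d_s=\lambda_k/\omega^n$.
We choose $t=\epsilon r$ with $\epsilon=(3n)^{-n-1}$.
The Khovanskii--Teissier inequalities give $d_j\leq d_sr^{j-s}$ for $j\leq s$. Hence
$$(L+t\omega)^s\cdot\omega^q\leq(1+\epsilon)^sd_s\leq3d_s,\qquad
(L+t\omega)^n\geq\binom nkd_kt^{q-1}\geq\frac1n\binom ns\frac{d_s\,t^q}{\epsilon}.$$
The right-hand side of \eqref{basic} is therefore at least $t(3n\epsilon)^{-1/q}\geq3nt$.
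It follows that $\tr_\omega Q\geq2cnt$, that is, $Q\cdot\omega^{n-1}\geq2c\epsilon\lambda_k$.
Thus $\mu(\sQ)\geq c_n\lambda_k$ with $c_n=\gamma_n(3n)^{-n-2}$.

Finally, let $1\leq j\leq n$, and let $s<j$ be the number of indices $i$ with $\mu_i>\mu_j$.
The Harder--Narasimhan filtration of $V$ has a term of rank $s$. If $\sQ$ is the quotient by this term, then
$\mu_j\geq\mu(\sQ)\geq c_n\lambda_{s+1}\geq c_n\lambda_j$.
\end{proof}

\section{Applications}

We first apply Proposition \ref{eigen} to a polarization which depends on the quotient.

\begin{proof}[Proof of Proposition \ref{volume}]
Put $P=L+\beta$ and $\alpha_y=P+y(\beta+c^{-1}Q)$.
In the situation of Proposition \ref{eigen}, the arithmetic-geometric mean inequality gives
$$\sum_{i=1}^ne_i+y\sum_{i>s}e_i\geq n\big((1+y)^qe_1\cdots e_n\big)^{1/n}.$$
Integrating and letting $\delta\to0$, we obtain
\begin{equation}\label{amgm}
\tr_M\alpha_y+yc^{-1}\tr_MR\geq n\big((1+y)^qP^n/M^n\big)^{1/n}.
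\end{equation}
Suppose that $\alpha_y$ is big, and let $M=M_j$ run through the approximations of $\alpha_y$ given by (D).
The left-hand side of \eqref{amgm} tends to $n$, so $\vol(\alpha_y)\geq(1+y)^qP^n$.
The volume is continuous and $\alpha_0$ is big. Hence $\alpha_y$ is big for all $y\geq0$, and \eqref{eqvol} holds.
Dividing $\alpha_y$ by $y$, and letting $y\to\infty$ and then $\beta\to0$, we see that $Q$ is pseudoeffective.

Now take $\beta=t\omega$ and $y=1/t$ with $0<t\leq1$, and choose $C$ such that $C\omega-L-2\omega$ is K\"ahler. Then
$$\vol(Q+cCt\,\omega)\geq(ct)^n\vol(\alpha_y)\geq c^nt^{s}(L+t\omega)^n\geq C't^{\,n+s-\nd(L)}$$
for some $C'>0$. This is the last assertion.
\end{proof}

\begin{remark}
The bound $\nd(-K_X)-s$ is attained on the product of $(\PP^1)^m$ and a torus, by dividing out the tangent directions of $s\leq m$ of the lines.
Inequality \eqref{eqvol} also bounds degrees for mixed polarizations, because
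$\alpha\cdot\omega_1\cdots\omega_{n-1}\geq(\vol(\alpha)\prod_i\omega_i^n)^{1/n}$ for $\alpha$ big and $\omega_i$ K\"ahler.
\end{remark}

\begin{remark}
Assume that $-K_X$ is nef, and let $X\dashrightarrow Z$ be a dominant meromorphic map to a compact K\"ahler manifold
of positive dimension with $K_Z$ pseudoeffective.
The quotient of $T_X$ by the relative tangent sheaf has nonpositive degree, so Theorem \ref{main} gives $\nd(-K_X)\leq\dim X-\dim Z$.
This inequality is known from the structure theorems of \cite{CCM,MWWZ}, which we have not used.
\end{remark}

\section{The optimal constant for nef canonical bundles}

In this section $K_X$ is nef and $\omega$ also denotes a K\"ahler form in the given class.
Theorem \ref{sharp} is an equality for $k=1$, so we assume that $s=k-1\geq1$.
Let $\sS$ be the kernel of $\Omega^1_X\to\sQ$, and let $u$ be the induced section of $\Omega^s_X\otimes(\det\sS)^{-1}$.
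Fix a metric on $\det\sS$ with Chern form $\sigma$, and use it to define the $(s,s)$-form $U=i^{s^2}u\wedge\bar u$.
Since $u$ is pointwise decomposable, $U$ is strongly positive.

By \cite[Thm 1.4]{CP25} (\cite{CP19} in the projective case), every torsion-free quotient of $\Omega^1_X$
has pseudoeffective determinant when $K_X$ is pseudoeffective. So $Q$ is pseudoeffective.
It need not be nef, and our first task is to bound its singularities by the zeros of $u$.
We use the following uniform estimate \cite[Thm A]{GL}.
\smallskip

\noindent{\bf (E)} Let $\theta$ be a smooth form in a K\"ahler class $M$, and let $\psi$ be a smooth $\theta$-psh function with $\sup\psi=0$.
Assume that $\int(-v)^{2n}(\theta+dd^c\psi)^n\leq A\,M^n$ for all $v\in\PSH(\theta)$ with $\sup v=0$.
Then $|\psi-V_\theta|\leq C(n,A)$, where $V_\theta$ is the largest nonpositive $\theta$-psh function.
\smallskip

\noindent(The cited theorem is stated for $\theta\geq0$. One reduces to that case by replacing $\theta$
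with a K\"ahler form $\theta+dd^cv_0$ such that $|v_0-V_\theta|\leq1$.)

\begin{prop}\label{mass}
Let $\epsilon>0$ and let $\theta\in Q+\epsilon\omega$ be a smooth form. There are $\varphi\in\PSH(\theta)$ and $C>0$ such that,
for every modification $p:W\to X$ and all K\"ahler forms $\xi_1,\dots,\xi_q$ on $W$,
$$\int_Wp^*(e^{-\varphi}U)\wedge\xi_1\wedge\dots\wedge\xi_q\leq C\int_Wp^*\omega^s\wedge\xi_1\wedge\dots\wedge\xi_q .$$
\end{prop}

\begin{proof}
Choose a volume form $\nu$ of mass one such that $\kappa:=\epsilon\omega-\Ric(\nu)$ is positive. We may assume that $\theta=\kappa-\sigma$.
Let $(Y_j,M_j,N_j)$ be given by (D) for the big class $[\theta]$. We drop the index $j$, and $C$ denotes constants independent of $j$.
We have $M^n\geq1/C$, and $C\pi^*\omega-M$ is pseudoeffective.
So a product of nef classes can only increase when a factor $M$ is replaced by $C\pi^*\omega$.

For each $j$ we shall take $\ve'$ small, and then $\ve$ small. Put $R=K_{Y/X}$ and $\theta'=\pi^*\theta-\rho_{N,\ve'}\in M$, and solve
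$$\eta=\theta'+dd^c\psi>0,\qquad\eta^n=M^n\nu_\ve,\qquad\sup\psi=0 .$$
Note that $\eta$ does not depend on $\ve'$. Let $g=\tr_\eta(\rho^+_{N,\ve'}+\rho^+_{R,\ve})\geq0$.
By Lemma \ref{smoothing} and (D), we can arrange that $\nu_\ve\geq\frac12\pi^*\nu$ and that
\begin{equation}\label{small}
\int_Yg\,d\nu_\ve\to0,\qquad\int_Y\ell_{N,\ve'}\,\pi^*\nu\to0\qquad(j\to\infty).
\end{equation}

{\em Step 1: uniform integrability.}
Let $v\in\PSH(\theta')$ with $\sup v=0$. Then $v-\ell_{N,\ve'}=\pi^*\varphi_v$, where $\varphi_v\in\PSH(\theta)$
and $\pi^*(\theta+dd^c\varphi_v)\geq[N]$. Write $N=\sum n_iN_i$.
The function $\pi^*\varphi_v-\sum n_i\log|s_i|^2$ is psh with respect to a smooth form which does not depend on $\ve'$.
Comparing its supremum with its mean, we get
$$v\leq\sup\varphi_v+C_Y+\sum n_i\log(|s_i|^2+\ve'),$$
with $C_Y$ independent of $v$ and $\ve'$. For $\ve'$ small, this gives $v\leq\sup\varphi_v$ on a fixed neighbourhood of $N$.
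Outside this neighbourhood, $\ell_{N,\ve'}\leq1$ for $\ve'$ small. Hence $-1\leq\sup\varphi_v\leq0$.

So $\varphi_v$ lies in a compact subset of $\PSH(X,\theta)$ which does not depend on $j$.
As $\pi^*\varphi_v\leq v\leq 0$, we get $\int(-v)^{4n}\pi^*\nu\leq C$.
Once $j$ and $\ve'$ are fixed, the functions $v$ are bounded in $L^{4n}(Y)$, and $\nu_\ve\to\pi^*\nu$ uniformly. For $\ve$ small we therefore have
\begin{equation}\label{moment}
\int_Y(-v)^{4n}d\nu_\ve\leq C\qquad\text{for all }v\in\PSH(\theta')\text{ with }\sup v=0 .
\end{equation}

{\em Step 2: a mean value inequality.}
We use an auxiliary Monge--Amp\`ere equation, in the spirit of \cite{GPSS}. Let $f=\log|\pi^*u|_\eta^2-\psi$.
By \eqref{riceps}, $\Ric\eta\geq-\kappa-\rho^+_{R,\ve}$, so Lemma \ref{bochner} gives
$\Delta_\eta\log|\pi^*u|^2_\eta\geq-\tr_\eta(\theta+\rho^+_{R,\ve})$.
Since $\Delta_\eta\psi=n-\tr_\eta\theta+\tr_\eta\rho_{N,\ve'}$, we find
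$$\Delta_\eta f\geq-n-g .$$
Let $h$ solve $h-\Delta_\eta h=g$. Then $h\geq0$ and $\int h\,d\nu_\ve=\int g\,d\nu_\ve$. We claim that $f\leq h+C$.

Choose a smooth function $F$ with $n+f_+\leq F\leq n+1+f_+$.
We have $|\pi^*u|^2_\eta\leq C(\tr_\eta\omega)^s$ and $\int\tr_\eta\omega\,d\nu_\ve=\tr_M\omega\leq C$.
Together with \eqref{moment} for $v=\psi$, this gives $\int F^{2n}d\nu_\ve\leq C$.
In particular $m=(\int F^nd\nu_\ve)^{1/n}$ lies in $[1,C]$. Solve
$$(\theta'+dd^c\psi')^n=(F/m)^n\eta^n,\qquad\sup\psi'=0 .$$
By \eqref{moment} and the Cauchy--Schwarz inequality, (E) applies to both $\psi$ and $\psi'$ with a uniform $A$. Hence $|\psi'-\psi|\leq C$.
The arithmetic-geometric mean inequality gives $\Delta_\eta(\psi'-\psi)\geq nF/m-n$.

Consider a maximum point of $f-h+\frac{2m}n(\psi'-\psi)$. There $\pi^*u\neq0$, and
$$0\geq-n-h+2F-2m .$$
If $f>h$ at this point, then $n+h\leq F$, and so $f-h\leq F\leq2m$.
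In either case $f-h\leq2m$ at the maximum point, and the claim follows.
\smallskip

{\em Step 3: the limit.}
Put $\varphi_j=\varphi_\psi$. The claim says that $|\pi^*u|^2_\eta\leq C\exp(\varphi_j+\ell_{N,\ve'}+h)$.
Let $\Xi=\xi_1\wedge\dots\wedge\xi_q$. On a modification dominating both $W$ and $Y_j$, we get
$$\int e^{-\varphi_j-\ell_{N,\ve'}-h}\,U\wedge\Xi\leq C\int\eta^s\wedge\Xi\leq C\int\omega^s\wedge\Xi .$$
By Step 1 and \eqref{small}, along a subsequence we have $\varphi_j\to\varphi\in\PSH(\theta)$ and $\ell_{N,\ve'}+h\to0$
almost everywhere on $X$. Fatou's lemma concludes the proof.
\end{proof}

Let $(W,\omega')$ be a compact K\"ahler $n$-fold and put $\Omega=\omega'^{\,n-k}$.
A real $(1,1)$-form $\eta$ is \emph{$k$-positive} if $\eta^i\wedge\omega'^{\,n-i}>0$ for $1\leq i\leq k$.
We need the solvability of two Hessian equations.
\smallskip

\noindent{\bf (F)} Let $A$ be a K\"ahler form and $dV$ a smooth volume form on $W$.
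The equation $(A+dd^cv)^k\wedge\Omega=e^vdV$ has a smooth solution with $A+dd^cv$ $k$-positive \cite[Thm 9.2]{PSWZ}.
If $\int dV=\int\omega'^n$, there is a smooth $k$-positive form $\eta\in[\omega']$ with $\eta^k\wedge\Omega=dV$ \cite{DK}.
\smallskip

The next lemma is a Hessian version of the Cauchy--Schwarz argument of Popovici \cite{Pop};
see \cite{Xiao} for the use of Hessian equations in such questions.

\begin{lemma}\label{cs}
Let $B$ be a K\"ahler form, $\eta$ a smooth $k$-positive form, and $T$ a smooth strongly positive $(s,s)$-form on $W$.
If $T\wedge B\wedge\Omega\leq\eta^k\wedge\Omega$, then
$$\Big(\int_WT\wedge B\wedge\Omega\Big)^2\leq k\int_WB\wedge\eta^s\wedge\Omega\ \int_WT\wedge\eta\wedge\Omega .$$
\end{lemma}

\begin{proof}
We use G\aa rding's theory \cite{Gar} at each point.
The polynomial $x\mapsto(x\eta-B)^k\wedge\Omega$ has positive real roots, whose sum is $\tau=kB\wedge\eta^s\wedge\Omega/\eta^k\wedge\Omega$.
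So $\tau\eta-B$ lies in the closure of the cone of $k$-positive forms.
Semipositive forms also lie in this closure, and G\aa rding's inequality gives $(\tau\eta-B)\wedge T\wedge\Omega\geq0$. Hence, pointwise,
$$(T\wedge B\wedge\Omega)^2\leq(\eta^k\wedge\Omega)\,\tau\,(T\wedge\eta\wedge\Omega)=k\,(B\wedge\eta^s\wedge\Omega)(T\wedge\eta\wedge\Omega).$$
Take square roots, integrate, and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
As $Q$ is pseudoeffective, we may assume that $\lambda_k>0$. Fix $\epsilon>0$.
By (B), we may replace the function $\varphi$ of Proposition \ref{mass} by a larger one with analytic singularities,
which defines a positive current in $Q+2\epsilon\omega$. On a log resolution $p:W\to X$ we get
$$p^*(Q+2\epsilon\omega)=M+N,$$
with $M$ nef and $N=\sum n_iN_i$ effective. The estimate of Proposition \ref{mass} holds on $W$ for $U_0=\prod|s_i|^{-2n_i}p^*U$.

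Choose a K\"ahler form $\omega_W$ such that $[\omega_W]+N$ is a K\"ahler class.
For $0<r<1$, put $\omega'=p^*\omega+r\omega_W$ and $\Omega=\omega'^{\,n-k}$, and choose K\"ahler forms
$$A\in p^*(K_X+2\epsilon\omega)+r[\omega_W],\qquad B\in M+r([\omega_W]+N).$$
Then $A-B=p^*\sigma+(1-r)\sum n_i\Theta_i+dd^cw_0$ for some smooth function $w_0$.
\smallskip

{\em Step 1: we show that}
\begin{equation}\label{first}
A^k\cdot\Omega\leq k\,B\cdot A^s\cdot\Omega .
\end{equation}
For $0<\delta\leq1$, put
$$T_\delta=e^{w_0}\prod(|s_i|^2+\delta)^{-(1-r)n_i}\,p^*U,\qquad I_\delta=\int_WT_\delta\wedge\rho^+_{N,\delta}\wedge\Omega .$$
We claim that $I_\delta\to0$. The forms $\rho^+_{N,\delta}$ are dominated by K\"ahler forms $\rho_{N,\delta}+C\omega_W$ in a fixed class.
So $\int U_0\wedge\rho^+_{N,\delta}\wedge\Omega$ is bounded, by Proposition \ref{mass}.
Since $T_\delta\leq C\prod|s_i|^{2rn_i}U_0$, a small neighbourhood of $N$ contributes little to $I_\delta$, uniformly in $\delta$.
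Outside this neighbourhood $\rho^+_{N,\delta}\to0$ uniformly. This proves the claim.

By (F), there is a $k$-positive form $\eta=A+dd^cv$ such that
$$\eta^k\wedge\Omega=e^v\big(T_\delta\wedge B\wedge\Omega+\delta\,\omega'^n\big).$$
We have $\Delta_{\omega'}v\geq-C$, so $v-\sup v$ is bounded in $L^1$, uniformly in $\delta$.
Moreover $\int e^v\,T_1\wedge B\wedge\Omega\leq A^k\cdot\Omega$.
Jensen's inequality for the fixed nonzero smooth measure $T_1\wedge B\wedge\Omega$ then gives $\sup v\leq C$.
Hence $T=e^vT_\delta$ satisfies $\int T\wedge B\wedge\Omega=A^k\cdot\Omega+O(\delta)$.

Write $T=e^wp^*U$. Let $D'$ be the $(1,0)$-part of the Chern connection of $p^*(\det\sS)^{-1}$ for the metric multiplied by $e^w$.
As in \cite{Dem02}, we compute
$$dd^cT=\tfrac1{2\pi}\,i^{k^2}e^w\,D'p^*u\wedge\overline{D'p^*u}+(p^*\sigma+dd^cw)\wedge T .$$
The first term is a positive form, and $p^*\sigma+dd^cw=\eta-B-(1-r)\rho_{N,\delta}$. Integrating against $\Omega$, we get
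$$\int_WT\wedge\eta\wedge\Omega\leq\int_WT\wedge B\wedge\Omega+CI_\delta .$$
We now apply Lemma \ref{cs} and let $\delta\to0$. This proves \eqref{first}.
\smallskip

{\em Step 2: the inequality.}
Let $T=bA^s$, where $b=\omega'^n/(B\cdot A^s\cdot\Omega)$.
By (F), there is a $k$-positive form $\eta\in[\omega']$ with $\eta^k\wedge\Omega=T\wedge B\wedge\Omega$.
Lemma \ref{cs} gives the reverse Khovanskii--Teissier inequality
$$(B\cdot A^s\cdot\Omega)\,(\omega'^n)\leq k\,(B\cdot\omega'^{\,n-1})(A^s\cdot\omega'^{\,n-s}).$$
Together with \eqref{first}, this yields
$$B\cdot\omega'^{\,n-1}\geq\frac1{k^2}\,\frac{(A^k\cdot\omega'^{\,n-k})(\omega'^n)}{A^s\cdot\omega'^{\,n-s}} .$$
As $r\to0$, the left-hand side tends to $M\cdot p^*\omega^{n-1}\leq(Q+2\epsilon\omega)\cdot\omega^{n-1}$.
Letting $r\to0$ and then $\epsilon\to0$, we obtain $Q\cdot\omega^{n-1}\geq\lambda_k/k^2$.
\smallskip

{\em Step 3: optimality.}
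Let $X_0=\PP(\sO^{\oplus(n-k)}\oplus\sO(1,\dots,1))$ over $(\PP^1)^k$.
Let $H$ be its nef tautological class, and let $F_i$ be the fibre class of the $i$-th map to $\PP^1$. Then
$$H^n=k!,\qquad F_kH^{n-1}=(k-1)!,\qquad F_1\cdots F_sH^{n-s}=F_1\cdots F_kH^{n-k}=1 .$$
Let $X_1\to X_0$ be a smooth double cover with $K_{X_1}$ ample. For an integer $m\geq1$, put $m_1=\dots=m_s=m^2$ and $m_k=m$.
Let $C_i\to\PP^1$ be a double cover branched at $2m_i$ general points, and let $X=X_1\times_{(\PP^1)^k}\prod C_i$.
By Bertini's theorem $X$ is smooth, and $K_X=K_{X_1}+\sum m_iF_i$ is ample.

Let $\sS\subset\Omega^1_X$ be the saturation of the sum of the pull-backs of $\Omega^1_{C_1},\dots,\Omega^1_{C_s}$, and let $\sQ=\Omega^1_X/\sS$.
Then $mF_k+K_{X_1}+2\sum_{i\leq s}F_i-c_1(\sQ)$ is effective. Since $F_i^2=0$,
$$K_X^k=k!\,m^{2s+1}F_1\cdots F_k+O(m^{2s}),\qquad K_X^s=s!\,m^{2s}F_1\cdots F_s+O(m^{2s-1}).$$
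If $\omega$ is the pull-back of a fixed ample class on $X_0$, it follows that
$$\limsup_{m\to\infty}\frac{c_1(\sQ)\cdot\omega^{n-1}}{\lambda_k}\leq
\frac1k\cdot\frac{(F_k\,\omega^{n-1})(F_1\cdots F_s\,\omega^{n-s})}{(F_1\cdots F_k\,\omega^{n-k})(\omega^n)},$$
where the right-hand side can be computed on $X_0$. It tends to $1/k^2$ as $\omega\to H$.
\end{proof}

\end{document}
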